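\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}
\newcommand{\F}{\mathbb{F}_2}

\title{A Tight Bound on the Quantifier Depth of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any two non-isomorphic finite structures are distinguished by a first-order sentence, and the least quantifier depth of such a sentence measures how closely they resemble each other. For graphs on $n$ vertices the worst case is $n/2+O(1)$. For $k$-uniform hypergraphs, Pikhurko, Veith, and Verbitsky placed it between $(n+1)/2$ and $(1-1/k)n+2k-1$. They left open whether their upper bound is tight for $k\ge3$.

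We prove that the worst case is $n/2+o(n)$ for every fixed $k$, even if only one quantifier alternation is allowed.

The proof pays for each individualized vertex with another vertex that can be restored from the rest. The same method shows that $n/2+o(n)$ variables suffice for all relational structures of bounded arity, which is again tight. Quantifier depth behaves differently on such structures: as the arity grows, the required depth approaches $n$, even with counting quantifiers.
\end{abstract}

\section{Introduction}

Quantifier depth and the number of variables are the two basic measures for the logical complexity of a finite structure. The first is the length of the Ehrenfeucht--Fra\"iss\'e game. The second is the number of pebbles in that game and, in the presence of counting quantifiers, corresponds to the Weisfeiler-Leman (WL) dimension~\cite{CFI}.

Naming all elements distinguishes a structure of order $n$ from every non-isomorphic structure of that order with depth $n$. In 2003, Pikhurko, Veith, and Verbitsky~\cite{PVV} showed that for graphs depth $(n+3)/2$ is enough, and that $(n+1)/2$ can be necessary. Their method weakens as the arity grows. For $k$-uniform hypergraphs it gives depth $(1-1/k)n+2k-1$ with one alternation~\cite[Theorem~9.1]{PVV}. They state as an open problem whether this is tight for $k\ge3$, the only known lower bound being $(n+1)/2$. For arbitrary structures of arity $k$, Pikhurko and Verbitsky~\cite{PV} obtained $(1-\frac1{2k})n+O(k^2)$. To our knowledge neither upper bound has been improved since, not even for the number of variables.

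\paragraph*{Contributions.}
Our main result (Theorem~\ref{thm:main}) settles the problem for hypergraphs. For every fixed $k$, any two non-isomorphic $n$-vertex hypergraphs with edges of size at most $k$ are distinguished with depth $n/2+o(n)$ and one alternation. Thus the lower bound of~\cite{PVV} is asymptotically tight for all $k$. With unrestricted alternation we obtain $n/2+O(\sqrt{kn})$, which covers all $k=o(n)$.

For arbitrary structures of fixed arity $k$ we prove that $n/2+o(n)$ variables suffice, which is optimal. We also show that depth $(1-\frac1{\sqrt k}+\frac3{4k})n+o(n)$ suffices (Theorem~\ref{thm:structures}). This improves the coefficient in~\cite{PV} for every $k\ge3$, although it does not retain the single alternation achieved there.

Finally, the main result does not extend to all structures. Some structures of arity $k$ require depth $(1-\varepsilon_k)n$ and $(\frac12-\varepsilon_k)n$ variables even with counting, where $\varepsilon_k\to0$ (Theorem~\ref{thm:lower}). In particular, $1/2$ is the least constant $c$ such that the WL-dimension is at most $cn+o(n)$ for every fixed arity.

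\paragraph*{Techniques.}
Our plan resembles that of Schneider and Schweitzer~\cite{SS}, who bound the WL-dimension of graphs by $0.15n+o(n)$. They discard parts of a graph that can be \emph{restored} from the rest, and they charge every individualization to the resulting progress. Sublinearly many individualizations, in the manner of Zemlyachenko (see~\cite{Babai}), prepare the graph, an idea we adapt in Section~\ref{sec:escape}, and parity constraints remain as a base case.

Their reductions rest on a classification of small binary configurations, which is not available in higher arity. Our proof rests on a dichotomy: if the other vertices are split into two sets, then a typical vertex can be restored from one of them. This is a local version of the commutator argument with which Bochert~\cite{Bochert} bounded the order of primitive permutation groups. We apply it to short strategies of Duplicator instead of automorphisms.

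Several auxiliary ideas are also borrowed. Processing vertices in random order and skipping those already determined is familiar from~\cite{PPZ,ABW}. Our cores are a variant of the flowers of~\cite{HJP}. The final comparison of twin classes follows~\cite{PVV}. That sparse linear systems over $\F_2$ can be refuted while holding about half of the variables goes back to Ben-Sasson and Impagliazzo~\cite{BI}. The lower bound is a variant of the construction of Cai, F\"urer, and Immerman~\cite{CFI} in which each bit is stored in the parity of a permutation. Sparse linear systems that are hard for decision trees, as needed there, were first given by Pudl\'ak and Impagliazzo~\cite{PI}.

\paragraph*{Structure.}
Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:outline} outlines the argument. Section~\ref{sec:restore} develops restorability. Sections~\ref{sec:anchors} and~\ref{sec:escape} prove the dichotomy needed for one alternation, and Section~\ref{sec:cells} treats arbitrary structures. The main theorem follows in Section~\ref{sec:main} and the lower bound in Section~\ref{sec:lower}.

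\paragraph*{Related Work.}
For graphs, counting quantifiers reduce the number of variables below $n/2$ by a constant factor. This was shown independently by Kiefer and Neuen~\cite{KN} and in~\cite{SS}. Theorem~\ref{thm:lower} shows that the gain vanishes as the arity grows. The depth needed when the number of variables is restricted is a different question, studied for example in~\cite{BN}. The survey~\cite{survey} gives further background.

\paragraph*{Future Work.}
We do not determine the worst-case depth for arbitrary structures of arity $k$. The fraction of $n$ that can be saved lies between $\Omega(k^{-1/2})$ and $O(k^{-1/3}\log^{2/3}k)$. For hypergraphs, we do not know whether the error term can be made independent of $n$, nor what the right constant is in the presence of counting.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Structures.}
All structures are finite, have order $n$, and have a finite relational vocabulary of arity at most $k$, where $2\le k\le n$. The elements of a structure $A$ are its \emph{vertices} and form the set $V=V(A)$. A \emph{hypergraph of rank at most $k$} has a set $E$ of non-empty edges of size at most $k$, represented by one symmetric relation for each size. We write $W+v$ for $W\cup\{v\}$. The \emph{type} of a tuple is the set of atomic formulas it satisfies. A partial map is a partial isomorphism if and only if it preserves the types of all $k$-tuples over its domain.

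Vertices $u$ and $v$ are \emph{twins} if they are equal or the transposition $(u\,v)$ is an automorphism. This is an equivalence relation, and $[v]$ is the class of $v$. Every permutation that keeps each vertex in its twin class is an automorphism.

\paragraph{Logic and games.}
For $A\not\cong B$, let $\D(A,B)$ be the least quantifier depth and $\Var(A,B)$ the least number of variables of a first-order sentence that distinguishes them. We write $\D_1$ if every chain of nested quantifiers, in negation normal form, may alternate at most once. We write $\D^{\#}$ and $\Var^{\#}$ if counting quantifiers are allowed.

We use the standard games (see~\cite[Section~2]{PVV}). The value $\D(A,B)$ is the number of rounds Spoiler needs to win the Ehrenfeucht--Fra\"iss\'e game. For $\D_1$ he may change structures at most once. The value $\Var(A,B)$ is the number of reusable pebble pairs he needs when the number of rounds is unlimited. The counting versions correspond in the same way to the \emph{bijective} game~\cite{Hella}. There Duplicator presents a bijection $\varphi$ in each round, and Spoiler then pebbles a pair $(v,\varphi(v))$.

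\paragraph{Moves.}
A partial map from $A$ to $B$ is \emph{$0$-extendable} if it is a partial isomorphism. It is \emph{$(r+1)$-extendable} if for each $v\in V(A)$ it has an $r$-extendable extension defined at $v$. In the \emph{two-sided} version of this definition we also require, at every level, such an extension with any given vertex of $B$ in its range.

The following facts are immediate by induction, in both versions. Restrictions and compositions of $r$-extendable maps are $r$-extendable. For $j\le r$, an $r$-extendable map has an $(r-j)$-extendable extension to any set of at most $j$ further vertices. The inverse of a two-sided $r$-extendable map is two-sided $r$-extendable.

The positions from which Duplicator survives $r$ more rounds are the two-sided $r$-extendable ones, and they preserve all formulas of depth $r$. Suppose instead that Spoiler may change structures only once and has so far played in $A$. If Duplicator survives $r$ more rounds from the position $p$, then both $p$ and $p^{-1}$ are $r$-extendable.

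An \emph{$r$-move over $X\subseteq V$} is an $r$-extendable map from $A$ to itself that contains the identity on $X$. A vertex $x$ is \emph{$r$-fixed over $X$} if no $r$-move over $X$ maps it to a different vertex. In that case no $(r+1)$-move over $X$ maps a different vertex to $x$, as one sees by extending the move to $x$.

\paragraph{Tail bounds.}
A binomial variable with mean $\mu$ is at least $t\ge6\mu$ with probability at most $2^{-t}$~\cite{MU}. Suppose a function of $N$ independent variables changes by at most $c$ when one of them is changed. By McDiarmid's inequality~\cite{McD}, it exceeds its mean by $\lambda$ or more with probability at most $\exp(-2\lambda^2/(Nc^2))$.

\section{Outline of the Proof for the Upper Bound}\label{sec:outline}

\paragraph{General strategy.}
Spoiler begins by individualizing, that is, pebbling, a set $X$ in $A$. We choose $X$ so that $o(n)$-moves over $X$ can only exchange twins. He then compares the sizes of the twin classes and checks a single $k$-tuple.

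\paragraph{Restorability (Section~\ref{sec:restore}).}
Vertices that are already fixed may be treated as individualized. The cost in rounds does not depend on how many of them there are. If almost every vertex is fixed over one side of every bipartition, then a random division into layers lets us restore about half of the vertices in few steps.

\paragraph{The dichotomy (Sections~\ref{sec:anchors} and~\ref{sec:escape}).}
With one alternation only one-sided moves are available, and the dichotomy has exceptions. For instance, an isolated vertex may be movable into any part of the hypergraph that is not yet individualized. We show that the edges at an exceptional vertex are invariant under moves. After $o(n)$ individualizations, only $o(n)$ twin classes with this invariance can still be moved.

\paragraph{Parities (Section~\ref{sec:cells}).}
For two-sided moves the only exceptions come from $3$-cycles that are automorphisms. In a hypergraph these only permute twins. In other structures they give sets on which exactly the even permutations are automorphisms, and what remains is a linear system over $\F_2$.

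\section{Restorable sets}\label{sec:restore}

Fix a structure $A$. Definition~\ref{def:restore} and the three lemmas of this section can be read with all maps one-sided or with all maps two-sided.

\begin{definition}\label{def:restore}
A set $T$ of pairwise twins is \emph{$r$-restorable from $X$} if
\begin{enumerate}
\item[(a)] no $r$-move over $X$ maps a vertex outside $T$ into $T$, and
\item[(b)] $|T\cap X|\ge k$, or no $r$-move over $X$ maps a vertex of $T$ out of $T$.
\end{enumerate}
\end{definition}

If $x$ is $r$-fixed over $X$, then $\{x\}$ is $(r+1)$-restorable from $X$.

\begin{lemma}\label{lem:restore}
Let $R$ be a union of disjoint sets that are $r$-restorable from $X$. If $x\notin R$ is $s$-fixed over $X\cup R$, then it is $(s+r+k)$-fixed over $X$.
\end{lemma}
\begin{proof}
For an $(s+r+k)$-move $g$ over $X$, let $\hat g$ be the identity on $R$ and agree with $g$ on $\dom(g)\setminus R$. It suffices to show that $\hat g$ is $s$-extendable. We use induction on $s$.

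Let $s=0$ and let $\bar w$ be a $k$-tuple over $\dom(\hat g)$. Let $\Pi$ be the group of permutations that preserve each of the given sets $T$ and fix all other vertices. It consists of automorphisms. Choose $\pi\in\Pi$ that, for every $T$ with $|T\cap X|\ge k$, sends the entries of $\bar w$ in $T$ into $X$. Extend $g$ to an $r$-move $g'$ defined on $\pi\bar w$. By~(b), the map $g'\pi$ keeps the entries in each $T$ inside $T$. On the other entries it agrees with $g$, and by~(a) these stay outside $R$. Hence $\hat g\bar w=\pi'g'\pi\bar w$ for some $\pi'\in\Pi$, so $\hat g\bar w$ has the type of $\bar w$.

For $s>0$, the vertices of $R$ already lie in the domain and range of $\hat g$. To add another vertex to the domain, add it to the domain of $g$ and apply the induction hypothesis. In the two-sided version we add a vertex outside $R$ to the range in the same way. Its preimage lies outside $R$, by~(a) applied to the inverse move.
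\end{proof}

The next lemma carries out the trade between individualized and restored vertices. Given $P,S\subseteq V$ and $r$, we say that $I\subseteq S$ \emph{determines} $x\in S$ if $x$ is $r$-fixed over $P\cup(I\setminus\{x\})$.

\begin{lemma}\label{lem:layers}
Suppose that, for every $I\subseteq S$, at most $b$ vertices of $S$ are determined by neither $I$ nor $S\setminus I$. Then for every integer $t\ge1$ there is a set $X\subseteq S$ with
\[
|X|\le\tfrac12\bigl(|S|+b+|S|/t\bigr)
\]
such that all vertices of $S$ are $t(r+k+1)$-fixed over $P\cup X$.
\end{lemma}
\begin{proof}
Assign the vertices of $S$ independently and uniformly to layers $0,\dots,t-1$. Let $X$ consist of the vertices that are not determined by the union of the layers below their own.

Let $u(\theta)$ be the expected number of vertices not determined by a random set that contains each vertex of $S$ independently with probability $\theta$. Applying the assumption to such a set and its complement gives $u(\theta)+u(1-\theta)\le|S|+b$. Whether $I$ determines $x$ does not depend on whether $x\in I$. Therefore
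\[
\mathbb E|X|=\frac1t\sum_{i=0}^{t-1}u(i/t)\le\frac1t\Bigl(|S|+\frac{t-1}2(|S|+b)\Bigr),
\]
and some assignment satisfies the size bound.

Every vertex in layer $i$ is $r$-fixed over $P\cup X\cup R$, where $R$ is the union of the lower layers. If the vertices of $R$ are $\rho$-fixed over $P\cup X$, then by Lemma~\ref{lem:restore} those of layer $i$ are $(\rho+r+k+1)$-fixed over $P\cup X$. The claim follows by induction on $i$.
\end{proof}

Let $\mathcal T$ be a partition of $V$. We call $X$ an \emph{$r$-base} for $\mathcal T$ if every $r$-move over $X$ keeps each vertex of its domain in its part. Let $\sigma=\sigma(\mathcal T)$ be the largest size of a part after one largest part has been discarded, with $\sigma=0$ if no part remains.

\begin{lemma}\label{lem:transfer}
Let $X$ be an $r$-base for $\mathcal T$, and let $B$ have order $n$. Suppose $p\colon X\to V(B)$ and $p^{-1}$ are $(r+\sigma+1)$-extendable. Then $V(B)$ has a partition $(B_T)_{T\in\mathcal T}$ with $|B_T|=|T|$ such that every $(r+\sigma)$-extendable extension of $p^{-1}$ maps vertices of $B_T$ only into $T$.
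\end{lemma}
\begin{proof}
Let $T_0$ be a largest part. For $T\ne T_0$, let $B_T$ consist of all images of vertices of $T$ under $r$-extendable extensions of $p$. Composing such an extension with an $r$-extendable $q\supseteq p^{-1}$ gives an $r$-move over $X$. Hence every such $q$ maps vertices of $B_T$ only into $T$.

Since $p^{-1}$ can be extended to any vertex, the sets $B_T$ are disjoint. Extending $p$ to $T$ shows $|B_T|\ge|T|$. Equality holds, since otherwise $p^{-1}$ could be extended to $|T|+1$ vertices of $B_T$. Let $B_{T_0}$ consist of the remaining $|T_0|$ vertices. Suppose an $(r+\sigma)$-extendable $q\supseteq p^{-1}$ maps one of them into a part $T\ne T_0$. Extending $q$ to $B_T$ then maps $|T|+1$ vertices injectively into $T$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:endgame}
Suppose each part of $\mathcal T$ consists of pairwise twins, and let $B\not\cong A$ have order $n$. If $X$ is an $r$-base for $\mathcal T$, then $\D_1(A,B)\le|X|+r+\sigma+k$. If $X$ is an $r$-base in the two-sided sense, the same bound holds for $\D(A,B)$.
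\end{corollary}
\begin{proof}
Suppose Duplicator survives that many rounds. Spoiler plays $X$, leading to a position $p$ such that $p$ and $p^{-1}$ are $(r+\sigma+k)$-extendable. Apply Lemma~\ref{lem:transfer} and take any bijection $f\colon V(B)\to V(A)$ with $f(B_T)=T$ for all $T$. Given a $k$-tuple $\bar b$ of $B$, extend $p^{-1}$ to an $(r+\sigma)$-extendable map $q$ defined on it. Then $f\bar b$ and $q\bar b$ differ by a permutation within the parts, which is an automorphism. So $f$ preserves the type of $\bar b$. Hence $f$ is an isomorphism, a contradiction.
\end{proof}

\section{Anchors}\label{sec:anchors}

In this section and the next, $A=(V,E)$ is a hypergraph and moves are one-sided. For distinct vertices $u$ and $v$ put
\[
\Delta(u,v)=\{W\subseteq V\setminus\{u,v\}\mid\text{exactly one of $W+u$ and $W+v$ is an edge}\}.
\]
Its members have fewer than $k$ elements, and it is empty if and only if $u$ and $v$ are twins.

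\begin{definition}
A vertex $a$ is an \emph{anchor over $X$} if every $k$-move $g$ over $X$ has the following properties.
\begin{enumerate}
\item[(A1)] It maps no vertex other than $a$ to $a$, and no vertex outside $[a]$ into $[a]$.
\item[(A2)] For all $W\subseteq\dom(g)\setminus\{a\}$ with $|W|<k$, we have $W+a\in E$ if and only if $g(W)+a\in E$.
\end{enumerate}
\end{definition}

Every $a\in X$ is an anchor over $X$. Only the second half of~(A1) needs an argument. If $v\in\dom(g)\setminus[a]$, extend $g$ to some $W\in\Delta(a,v)$. Then $g(W)\in\Delta(a,g(v))$, so $g(v)\notin[a]$.

Exceptions to the dichotomy are a second source of anchors.

\begin{lemma}\label{lem:anchor}
Suppose $[x]=\{x\}$ and $X\cup Y=V\setminus\{x\}$. If $x$ is $2k$-fixed over neither $X$ nor $Y$, then $x$ is an anchor over $X$.
\end{lemma}
\begin{proof}
For $W\subseteq V\setminus\{x\}$ write $W_Y=W\cap Y$ and $W_X=W\setminus Y\subseteq X$. By injectivity, a move over $X$ maps vertices of $Y+x$ into $Y+x$, and a move over $Y$ maps vertices of $X+x$ into $X+x$.

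We first show that no $k$-move $h$ over $Y$ maps a vertex $z\ne x$ to $x$. Suppose otherwise, so that $z\in X$, and choose $W\in\Delta(x,z)$. Extend $h$ to $W+x$. Then $h(W_X+x)\subseteq X$. By assumption there is also a move $g$ over $X$ that is defined on $W+x$ and has $g(x)\in Y$. If $x\notin g(W_Y)$, then
\[
h(g(W+x))=h(W_X)\cup g(W_Y)\cup\{g(x)\}=g(h(W+z)).
\]
If $x\in g(W_Y)$, then
\[
h(g(W+z))=h(W_X)\cup g(W_Y)\cup\{h(x)\}=g(h(W+x)).
\]
In both cases $W+x$ is an edge if and only if $W+z$ is, contrary to the choice of $W$. Exchanging the roles of $X$ and $Y$ gives~(A1).

For (A2), let $g$ and $W$ be as in the definition. Take a $2k$-move over $Y$ that moves $x$, and extend it to a $k$-move $h$ defined on $W+x$. By the first part, $h(W_X+x)\subseteq X$ and $g(W_Y)\subseteq Y$. Hence
\[
g(h(W+x))=h(W_X+x)\cup g(W_Y)=h(g(W)+x).\qedhere
\]
\end{proof}

\section{Limiting the number of escaping classes}\label{sec:escape}

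We now show that, after a preliminary set of individualizations, few anchors can leave their twin class. Fix an integer $\ell\ge1$ and put
\begin{equation}\label{eq:r}
r_0=k(\ell+2)+k\ell^{k-1},\qquad r=r_0+\ell.
\end{equation}
Let $\mathcal F$ be a non-empty family of subsets of $V$ of size less than $k$. A set $C$ is a \emph{core} of $\mathcal F$ if, for every $Q\subseteq V\setminus C$ with $|Q|\le\ell$, some member of $\mathcal F$ contains $C$ and avoids $Q$. Every member is a core. A \emph{smallest core} is one of minimum cardinality.

There are at most $\ell^{k-1}$ smallest cores. Indeed, if $C'$ is not a core, then some set $Q\subseteq V\setminus C'$ of at most $\ell$ vertices meets every member containing $C'$. It therefore meets every core containing $C'$. Starting from the empty set, we can thus build every smallest core in fewer than $k$ steps, with at most $\ell$ choices per step.

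\begin{lemma}\label{lem:Z}
There is a set $Z$ of at most $2n(3k\ln n/\ell)^{1/k}$ vertices with the following property. Whenever $u$ and $v$ are not twins, there are a smallest core $C$ of $\Delta(u,v)$ and a member $W\in\Delta(u,v)$ with $W\subseteq C\cup Z$.
\end{lemma}
\begin{proof}
Let $\theta=(3k\ln n/\ell)^{1/k}$. If $\theta\ge1$, take $Z=V$. Otherwise include each vertex in $Z$ independently with probability $\theta$. Fix $u$, $v$, and a smallest core $C$. If $C$ is a member, there is nothing to show. Otherwise we greedily find at least $\ell/k$ members $W\supseteq C$ for which the sets $W\setminus C$ are pairwise disjoint. The probability that $Z$ contains none of these sets is at most $\exp(-\theta^k\ell/k)=n^{-3}$. Also $|Z|>2\theta n$ has probability at most $1/2$. A union bound finishes the proof.
\end{proof}

Fix such a set $Z$. A twin class $T$ \emph{escapes over $X$} if some $r$-move over $X$ maps a vertex of $T$ out of $T$.

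\begin{lemma}\label{lem:escape}
If $X\supseteq Z$, then at most $n/\ell$ twin classes both contain an anchor over $X$ and escape over $X$.
\end{lemma}
\begin{proof}
All moves in this proof are over $X$. For such a class $T$, let $O(T)$ be the set of vertices outside $T$ that are images of vertices of $T$ under $r_0$-moves. We show that these sets have at least $\ell$ elements each and are pairwise disjoint.

Let an $r$-move map $x\in T$ to $y_1\notin T$. Extend it step by step to an $r_0$-move $g$ with $g(y_j)=y_{j+1}$ for $1\le j<\ell$. By~(A1), no $y_j$ lies in $T$. The $y_j$ are distinct, since $y_i=y_j$ with $i<j$ would give $x=y_{j-i}$ by injectivity. Powers of $g$ are $r_0$-moves, so $y_1,\dots,y_\ell\in O(T)$.

Now let $T_1\ne T_2$ be two such classes, with anchors $a_1$ and $a_2$, and put $\mathcal F=\Delta(a_1,a_2)$. By (A1) and~(A2), a $k$-move sends every member of $\mathcal F$ in its domain to a member of $\mathcal F$.

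\emph{Claim. If a $k(\ell+2)$-move $g$ is defined on a core $C$ of $\mathcal F$, then $g(C)$ is a core.}

Let $Q$ be disjoint from $g(C)$ with $|Q|\le\ell$. Choose a member $W\supseteq C$ that avoids $g^{-1}(Q)$, and extend $g$ to $W$. If $g(W)$ avoids $Q$, it is the required member. Otherwise $g^{-1}(Q)$ has grown, and we repeat. We succeed within $\ell+1$ attempts, and throughout $g$ remains a $k$-move. This proves the claim.

Suppose $y\in O(T_1)\cap O(T_2)$. For $i=1,2$ choose $x_i\in T_i$ and an $r_0$-move $g_i$ with $g_i(x_i)=y$. Let $K$ be the union of $X$ and all smallest cores of $\mathcal F$. Since $|K\setminus X|\le k\ell^{k-1}$, we can extend $g_i$ to a $k(\ell+2)$-move defined on $K$. By the claim, $g_i$ permutes $K$. By~(A1), it then permutes $K\cap T_i$, and it fixes $a_i$ if $a_i\in K$. As $y\notin T_i$, it follows that $x_i\notin K$.

Lemma~\ref{lem:Z} provides a member $W\in\mathcal F$ with $W\subseteq K$. The set $W_i=g_i^{-1}(W)$ lies in $K$, so it avoids $x_i$. It also avoids $a_i$, because $W$ does. Hence
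\[
W+y\in E\iff W_i+x_i\in E\iff W_i+a_i\in E\iff W+a_i\in E.
\]
The three steps use that $g_i$ is a partial isomorphism, that $x_i$ and $a_i$ are twins, and~(A2). Since this holds for both values of $i$, it contradicts $W\in\Delta(a_1,a_2)$.
\end{proof}

\section{Cells and their parities}\label{sec:cells}

In this section $A$ is an arbitrary structure, and all moves and extendable maps are two-sided.

Join two vertices if both are moved by a $3$-cycle that is an automorphism of $A$. The connected components are the \emph{cells} of $A$. A cell is either \emph{trivial}, that is, a singleton, or has at least three vertices. A connected family of $3$-cycles generates the alternating group on its support. Hence every even permutation of a cell, extended by the identity, is an automorphism.

We call a non-trivial cell $T$ \emph{full} in a tuple if the tuple misses at most one vertex of $T$. If $T$ is not full, then every injective map from the entries in $T$ to $T$ extends to an even permutation of $T$.

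Let $S$ be the union of the trivial cells, and let $P$ consist of one vertex from every other cell. Two distinct vertices $u,v$ share a cell if and only if some $3$-cycle $(u\,v\,w)$ is an automorphism. This is expressible with depth $k+1$. Therefore $(k+1)$-moves over $P$ preserve membership in $S$ and in each non-trivial cell.

\begin{lemma}\label{lem:bochert}
Let $x\in S$, and let $S\setminus\{x\}$ be the disjoint union of $X$ and $Y$. Then $x$ is $(5k+7)$-fixed over $P\cup X$ or over $P\cup Y$.
\end{lemma}
\begin{proof}
Suppose not. Taking inverses, we find $(5k+7)$-moves $g$ over $P\cup X$ and $h$ over $P\cup Y$ with $g(y)=x=h(z)$ for some $y\in Y$ and $z\in X$. Let $\gamma$ be the $3$-cycle $y\mapsto x\mapsto z\mapsto y$. We show that $\gamma$ is an automorphism, contradicting $x\in S$.

Let $\bar w$ be a $k$-tuple. Let $W$ consist of $x,y,z$, the entries of $\bar w$, and all vertices of cells that are full in $\bar w$. Then $|W|\le2k+3$. Extend $g$ and $h$ to $W$, and then extend $g$ to $h(W)$ and $h$ to $g(W)$. Both remain $(k+1)$-moves. Since $g(x)\in Y$ and $h(x)\in X$, we have
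\[
hg(y)=h(x)=gh(x),\qquad hg(x)=g(x)=gh(z),\qquad hg(z)=x=gh(y).
\]
Any other $w\in W\cap X$ has $h(w)\in X$, so $hg(w)=h(w)=gh(w)$. The case $w\in Y$ is symmetric. Thus $hg=gh\gamma$ on $W\cap S$.

On a full cell, $hg$ and $gh$ are permutations of equal parity. On any other non-trivial cell, an even permutation carries the images of the entries under $hg$ to their images under $gh$. So there is an automorphism $\alpha$ with $\alpha hg\bar w=gh\gamma\bar w$. Hence $\bar w$ and $\gamma\bar w$ have the same type.
\end{proof}

A cell is \emph{signed} if it does not consist of pairwise twins. For each signed cell $T$ fix a transposition $\tau_T$ in $T$. It is not an automorphism, so it changes the type of some $k$-tuple $\bar w_T$. The cell $T$ must be full in $\bar w_T$, and hence $|T|\le k+1$.

\emph{Hypergraphs have no signed cells.} Indeed, the alternating group on three or more points is transitive on the subsets of each size. So a transposition within a cell maps any given set to its image under some automorphism.

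In the rest of the section, $\sigma$ refers to the partition into cells.

\begin{corollary}\label{cor:base}
Suppose $A$ has $m'$ signed cells, containing $n'$ vertices in total. There is a $\rho$-base $X\supseteq P$ for the partition into cells with $\rho=O(\sqrt{kn})$ and
\[
|X|+\sigma\le(n-n')/2+m'+O(\sqrt{kn}).
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:bochert}, we may apply Lemma~\ref{lem:layers} with $r=5k+7$, $b=0$, and $t=\lceil\sqrt{n/k}\,\rceil$. Together with $P$, the resulting set is a $\rho$-base of size at most $|P|+|S|/2+O(\sqrt{kn})$. A non-trivial cell contributes one vertex to $P$, which is less than half of its size. This proves the bound if $\sigma\le k+1$. Otherwise the two largest cells are not signed, and $\sigma$ is at most half of their total size.
\end{proof}

We next describe the remaining linear system. Let $B$ have order $n$ and let $p\colon X\to V(B)$ be $(\rho+\sigma+k)$-extendable. Take the partition $(B_T)$ of Lemma~\ref{lem:transfer}. Call an injective partial map from $B$ to $A$ \emph{proper} if it maps vertices of $B_T$ only into $T$, and fix a proper bijection $f$. For a vector $s\in\F^{m'}$ indexed by the signed cells, put
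\[
\tau^s=\prod_T\tau_T^{s_T}\qquad\text{and}\qquad f_s=\tau^sf.
\]
Every proper bijection $\varphi$ equals $\alpha f_s$ for some automorphism $\alpha$ of $A$, where $s_T$ is the parity of $\varphi f^{-1}$ on $T$.

For a set $J$ of at most $k$ cells, let $L_J$ be the set of those $s$ for which $f_s$ is a partial isomorphism on $\bigcup_{T\in J}B_T$. Membership in $L_J$ depends only on the coordinates in $J$. Moreover, $L_J$ is empty or a coset of the subspace
\[
L_J^0=\{s\mid\tau^s\text{ preserves the substructure of $A$ induced by }\textstyle\bigcup J\}.
\]
If some $s$ lies in all sets $L_J$, then $f_s$ is an isomorphism.

We view positions as maps from $B$ to $A$ that extend $p^{-1}$. A proper position \emph{reads} a signed cell $T$ if its range misses at most one vertex of $T$. It then determines a value $s_T$, common to all its extensions to proper bijections. As $X$ meets $T$, reading $T$ takes at most $|T|-2$ further pebbles.

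\begin{lemma}\label{lem:read}
A $(\rho+\sigma+k)$-extendable position is proper. If it reads all signed cells in $J$, then the values read satisfy the constraint $L_J$.
\end{lemma}
\begin{proof}
The first statement is Lemma~\ref{lem:transfer}. For the second, extend the position to any $k$-tuple $\bar b$ over $\bigcup_{T\in J}B_T$. The result is still a proper partial isomorphism. It is therefore a restriction of some $\alpha f_s$, where $s$ agrees on $J$ with the values read. So $f_s$ preserves the type of $\bar b$.
\end{proof}

\begin{theorem}\label{thm:structures}
Let $A$ and $B$ be non-isomorphic structures of order $n$ and arity at most $k$. Then
\[
\Var(A,B)\le\frac n2+O_k\bigl(\sqrt{n\log n}\bigr)\quad\text{and}\quad
\D(A,B)\le\Bigl(1-\frac1{\sqrt k}+\frac3{4k}\Bigr)n+O_k(\sqrt n).
\]
\end{theorem}
\begin{proof}
In both parts we assume that Duplicator wins and derive a contradiction. Spoiler first pebbles the set $X$ of Corollary~\ref{cor:base}. He always keeps $\rho+\sigma+k$ pebbles or rounds in reserve, so that Lemma~\ref{lem:read} applies to every position.

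\emph{Variables.} Write each $L_J$ as a system of linear equations in the coordinates in $J$. Together these have no solution, so some $N\le m'+1\le n$ of them add up to $0=1$. Give the variable $s_T$ weight $|T|-2$, and give an equation the total weight of its variables. Each of the $N$ equations has weight at most $k^2$, and all variables together have weight $w=n'-2m'$.

Assign independent uniform times in $[0,1]$ to the $N$ equations, and add those with time at most $\theta$. A variable occurs in an even number $c$ of the equations. So it occurs in this sum with probability $(1-(1-2\theta)^c)/2\le1/2$. Put $\lambda=\sqrt{N\ln(2N)}$. By McDiarmid's inequality, the weight of the sum exceeds $w/2+k^2\lambda$ with probability at most $(2N)^{-2}$. The same bound holds for the probability that more than $1+\lambda$ times fall into a given interval of length $1/N$. We take a union bound over the points $\theta=j/N$ and the intervals between them. This gives an order of the equations in which every partial sum has weight at most $w/2+O_k(\sqrt{n\log n})$.

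Spoiler runs through the partial sums, maintaining a position that reads all variables of the current sum and satisfies it. To advance, he reads the signed cells of the set $J$ from which the next equation comes. By Lemma~\ref{lem:read}, the values satisfy that equation and hence the next sum. He then lifts the pebbles outside $X$ from the cells that do not occur in the new sum. In the end the position satisfies $0=1$, a contradiction. The number of pebbles used is at most
\[
|X|+\sigma+\rho+w/2+O_k(\sqrt{n\log n})\le n/2+O_k(\sqrt{n\log n}).
\]

\emph{Depth.} Choose each signed cell $T$ independently with probability $(|T|-1)/(2k)$. Call $T$ \emph{free} if it is chosen and no other signed cell that is full in $\bar w_T$ is chosen. The probabilities of the cells full in one tuple add up to at most $1/2$. So $T$ is free with probability at least $(|T|-1)/(4k)$.

Spoiler reads all signed cells that are not free. Put $\delta=1/\sqrt k-3/(4k)$. Including its vertex in $P$, a signed cell of size $u$ costs on average at most
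\[
u-1-\frac{(u-1)(u-2)}{4k}\le u\Bigl(1-\frac1u-\frac{u-3}{4k}\Bigr)\le(1-\delta)u
\]
rounds. As $\delta<1/2$, Corollary~\ref{cor:base} gives a choice of free cells for which $(1-\delta)n+O_k(\sqrt n)$ rounds cover this cost, the reserve, and $2k^2$ further rounds.

Let $T$ be free, and let $J(T)$ be the set of cells that meet $\bar w_T$. Consider the vectors in $L_{J(T)}$ that agree with the values read on the non-free cells. We claim that they all have the same coordinate at $T$. Otherwise some $s\in L^0_{J(T)}$ has $s_T=1$ and vanishes on all other signed cells that are full in $\bar w_T$. Then $\tau^s\bar w_T$ and $\tau_T\bar w_T$ differ by even permutations of cells. So $\tau_T\bar w_T$ has the type of $\bar w_T$, contrary to its choice.

Let $s^*$ consist of the values read and these forced coordinates, with an arbitrary value where no suitable vector exists. Consider any $J$, and extend the position to read its signed cells. For each free $T\in J$, we could extend it further to read those of $J(T)$. By Lemma~\ref{lem:read}, the value read at $T$ must therefore be $s^*_T$. Applying the lemma once more gives $s^*\in L_J$. Hence $f_{s^*}$ is an isomorphism, a contradiction.
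\end{proof}

The first bound is tight up to its error term, since already graphs can require $n/2$ variables~\cite[Example~2.13]{PVV}.

\section{Proof of the main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be non-isomorphic hypergraphs of rank at most $k$ on $n$ vertices. Then
\[
\D(A,B)\le\frac n2+O\bigl(\sqrt{kn}\bigr)\qquad\text{and}\qquad
\D_1(A,B)\le\frac n2+O_k\bigl(n^{1-1/(3k^2)}\bigr).
\]
\end{theorem}
\begin{proof}
Since there are no signed cells, the first bound follows from Corollaries~\ref{cor:base} and~\ref{cor:endgame}.

For the second we return to one-sided moves. Put $\ell=\lceil n^{1/(2k)}\rceil$ and $t=\lceil n^{1/4}\rceil$. Let $r$ be as in~\eqref{eq:r} and $Z$ as in Lemma~\ref{lem:Z}. Let $R$ be the union of the twin classes with at least two vertices, let $m$ be their number, and put $S=V\setminus R$.

Add one vertex of each of these $m$ classes to $Z$. Each class then contains an anchor over the resulting set, so by Lemma~\ref{lem:escape} at most $n/\ell$ of them escape. From every escaping class $T$ add $\min\{k,|T|\}$ vertices. We obtain a set $X_0$ with $|X_0|\le|Z|+m+kn/\ell$ from which all $m$ classes are $r$-restorable.

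We check the assumption of Lemma~\ref{lem:layers} for $P=X_0\cup R$. Let $I\subseteq S$, and suppose $x\in S\setminus I$ is determined by neither $I$ nor $S\setminus I$. Then $x\notin P$, and $\{x\}$ escapes over $P\cup I$. Since $r\ge2k$, Lemma~\ref{lem:anchor} shows that $x$ is an anchor over $P\cup I$. By Lemma~\ref{lem:escape}, there are at most $n/\ell$ such vertices. The case $x\in I$ is symmetric, so the assumption holds with $b=2n/\ell$.

Let $X_1$ be the set provided by Lemma~\ref{lem:layers}, and put $X=X_0\cup X_1$. The vertices of $S$ are $t(r+k+1)$-fixed over $X\cup R$. By Lemma~\ref{lem:restore}, they are $(\rho-1)$-fixed over $X$, where $\rho=(t+1)(r+k+1)$. So no $\rho$-move over $X$ maps a vertex into a twin class other than its own. That is, $X$ is a $\rho$-base for the partition into twin classes.

For this partition we have $m+|S|/2+\sigma\le n/2+2$. This is clear if $\sigma\le1$, and otherwise it follows from $n\ge|S|+2(m-2)+2\sigma$. Corollary~\ref{cor:endgame} now gives
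\[
\D_1(A,B)\le\frac n2+|Z|+\frac{(k+1)n}{\ell}+\frac n{2t}+\rho+k+2.
\]
Here $|Z|=O_k(n^{1-1/(2k^2)}\log n)$. Also $r=O_k(\sqrt n)$, and so $\rho=O_k(n^{3/4})$. All error terms are thus $O_k(n^{1-1/(3k^2)})$.
\end{proof}

\section{Lower bound}\label{sec:lower}

For $k$-uniform hypergraphs, the matching lower bound $(n+1)/2$ is given in~\cite[Section~9.2]{PVV}. It uses disjoint unions of a complete and an empty hypergraph. We now show that signed cells can force a much larger depth in other structures.

Fix $0<\eta\le1/100$ and put $h=\lfloor\log_2(1/\eta)\rfloor-2$, so that $4\eta\le2^{-h}\le8\eta$. A vector in $\F^N$ is \emph{balanced} if it has at least $\eta N/2$ ones and at least $\eta N/2$ zeros.

\begin{lemma}\label{lem:matrix}
For all large $m$ and $N=\lfloor\eta m/h\rfloor$, there is a matrix $M\in\F^{N\times m}$ whose columns have even weight, whose rows have weight at most $d=O(\eta^{-2}\log^2(1/\eta))$, and which has the following properties.
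\begin{enumerate}
\item[(M1)] If all non-zero vectors of an $h$-dimensional subspace are balanced, then fewer than $55\eta m$ columns are orthogonal to it.
\item[(M2)] Fewer than $(\frac12+2\sqrt\eta)m$ columns are orthogonal to any one balanced vector.
\end{enumerate}
\end{lemma}
\begin{proof}
Let every column be the sum of $c=2\lceil\ln(1/\eta)/\eta\rceil$ unit vectors, all drawn independently and uniformly. For a column $v$ and a balanced $y$ of weight $|y|$,
\[
\mathbb E(-1)^{y\cdot v}=(1-2|y|/N)^c\le(1-\eta)^c\le\eta.
\]
Averaging over a subspace as in (M1), we see that $v$ is orthogonal to it with probability at most $2^{-h}+\eta\le9\eta$. So $54\eta m$ or more columns are orthogonal to it with probability at most $2^{-54\eta m}$. There are at most $2^{Nh}\le2^{\eta m}$ such subspaces. Similarly, more than $(\frac12+\frac\eta2+\sqrt\eta)m$ columns are orthogonal to a given balanced vector with probability at most $e^{-2\eta m}$. With probability $1-o(1)$, none of these events occurs.

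Put $d=\lceil12ch/\eta\rceil\ge6cm/N$, and call a row heavy if its unit vector is drawn more than $d$ times. A given draw lies in a heavy row with probability at most $2^{-d}\le\eta/(2c)$. With probability at least $1/2$, at most $\eta m$ columns therefore contain such a draw. Replacing these columns by zero gives the required matrix.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\varepsilon=(\log^2k/k)^{1/3}$. For every sufficiently large $k$ and all $n\ge n_0(k)$, there are non-isomorphic structures $A$ and $B$ of order $n$ and arity $k$ with
\[
\D^{\#}(A,B)\ge(1-O(\varepsilon))n\qquad\text{and}\qquad\Var^{\#}(A,B)\ge\bigl(\tfrac12-O(\sqrt\varepsilon)\bigr)n.
\]
\end{theorem}
\begin{proof}
Put $\eta=C\varepsilon$ and $q=\lceil1/\eta\rceil$. For a large enough absolute constant $C$ we have $qd+1\le k$. Let $m=\lfloor n/(q+1)\rfloor$, and take $M$ from Lemma~\ref{lem:matrix}.

\emph{The structures.} The universe has one \emph{block} of $q$ numbered vertices for each column. Of the other $n-qm\ge N$ vertices, $N$ serve as names for the rows. A linear preorder has the blocks and the other single vertices as its classes. For $b\in\F^N$, the structure $A_b$ has one further relation, of arity $k$. A tuple of this relation starts with the name of a row $i$. It then lists, block by block in the given order, all vertices of the blocks $j$ with $M_{ij}=1$, and it is padded by repeating its last entry. Each block may be listed according to any permutation, provided that the parities of these permutations add up to $b_i$.

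A bijection $\varphi$ that preserves the preorder has a vector $s\in\F^m$ of parities on the blocks, and it maps $A_0$ to $A_{Ms}$. Let $A=A_0$ and $B=A_{e_{i_0}}$, where $e_i$ is the $i$-th unit vector and $i_0$ is chosen below. Since $Ms$ has even weight, $A\not\cong B$. We say that $\varphi$ has \emph{defect} $i$ if $Ms+e_{i_0}=e_i$. It is then a partial isomorphism on every set that misses a vertex in some block of row $i$.

\emph{Duplicator's strategy.} A block is \emph{open} if it carries at most $q-3$ pebbles. Let $U$ be the set of open blocks, and let $U^\perp$ be the space of vectors orthogonal to their columns. It contains the all-ones vector $\mathbf 1$. Call rows $i,i'$ \emph{equivalent} if $y_i=y_{i'}$ for all $y\in U^\perp$, that is, if $e_i+e_{i'}$ is a sum of columns of open blocks.

Duplicator starts with the identity. She maintains a bijection that agrees with the pebbles and whose defect lies in an equivalence class $K$. If $|K|\ge2$, then the row $i$ of the defect has an open block, since otherwise $e_i\in U^\perp$. After Spoiler's next placement, every block that was open still has two unpebbled vertices. So she has not lost, and by transposing such vertices she can shift the defect to any row of $K$. The placement closes at most one block. Thus $\dim U^\perp$ grows by at most one, and $K$ splits into at most two classes. She shifts the defect into a largest one. When a pebble is lifted, she replaces $K$ by the class containing it. It remains to show that $K$ stays large.

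\emph{Variables.} Suppose at most $(q-2)(\frac12-2\sqrt\eta)m$ pebbles are in use. By~(M2), the space $U^\perp$ contains no balanced vector. Its vectors of weight less than $\eta N/2$ then form a subspace, which together with $\mathbf 1$ spans $U^\perp$. The average weight in a subspace is half the size of its support, so this subspace is supported on fewer than $\eta N$ rows. All other rows are equivalent. Hence there is always a class with more than $N/2$ rows. We choose $i_0$ in this class for the empty position. Duplicator's rule keeps the defect in the class with more than $N/2$ rows, so she never loses. As $(q-2)m\ge(1-O(\eta))n$, the bound on $\Var^{\#}$ follows.

\emph{Depth.} Now no pebbles are lifted, so $U^\perp$ grows and $K$ shrinks. Divide the play into phases, each ending as soon as $K$ has lost at least $\eta N$ rows in it. A single step keeps at least half of $K$. Hence $|K|+\eta N$ drops by a factor of at most two within a phase. Throughout the first $h$ phases we thus have
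\[
|K|>2^{-h-1}N-\eta N\ge\eta N\ge2,
\]
so Spoiler cannot win before they are complete.

Let $K_j$ and $U_j$ be the class and the set of open blocks after phase $j$. Consider the vectors of $U_j^\perp$ that vanish on $K_j$. As $\mathbf 1\in U_j^\perp$, every row outside $K_j$ is non-zero in one of them, and hence in half of them. So one of these vectors, say $z_j$, has at least $\eta N/2$ ones in $K_{j-1}\setminus K_j$.

A non-empty sum of distinct vectors among $z_1,\dots,z_h$, with largest index $j$, agrees with $z_j$ on $K_{j-1}$ and vanishes on $K_h$. It is therefore balanced. All these sums lie in $U_h^\perp$, so (M1) gives $|U_h|<55\eta m$. Spoiler has thus played at least $(q-2)(1-55\eta)m\ge(1-O(\eta))n$ rounds.
\end{proof}

\end{document}
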